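\documentclass{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bb}{\mathbf{b}}

\title[Hempel pairs and a first-order recurrence]{Turaev--Viro invariants
of Hempel pairs from a first-order recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K31; Secondary 57K16}
\keywords{Hempel pair, Seifert fiber space, Turaev--Viro invariant}

\begin{document}

\begin{abstract}
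Yi Liu proved that the $\mathrm{SU}(2)$ and $\mathrm{SO}(3)$ Turaev--Viro
invariants separate the mapping tori of some nontrivial Hempel pairs and fail
to separate those of others. We derive both halves of this theorem from one
first-order recurrence on a finite cyclic group, without evaluating any Gauss
sum. The same argument extends the second half from prime orders to all orders
in which nontrivial pairs exist.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that $[f]$ is a mapping class of finite order $d$ on a closed,
connected, oriented surface, and that $k$ is prime to $d$. Following Liu
\cite{Liu}, we say that $[f]$ and $[f^k]$ form a \emph{Hempel pair} of order
$d$, and that the pair is \emph{nontrivial} when the two mapping tori are not
homeomorphic. Nontriviality requires $k\not\equiv\pm1\bmod d$, so it can occur
only for $d=5$ or $d\geq7$.

Hempel \cite{Hempel} showed that nontrivial pairs exist, and that the
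fundamental groups of the two mapping tori nevertheless have the same finite
quotients. Funar \cite{Funar} had found torus bundles that are separated
neither by finite quotients nor by Turaev--Viro invariants. Liu showed that for
Hempel pairs the $\mathrm{SU}(2)$ invariants $\TV_{r,s}$ and the
$\mathrm{SO}(3)$ invariants $\TV'_{r,s}$ can go either way. We give a simpler
proof of that result, in the following stronger form.

\begin{theorem}\label{main}
Let $d=5$ or $d\geq7$.
\begin{enumerate}
\item There is a nontrivial Hempel pair of order $d$ whose mapping tori are
separated by an $\mathrm{SU}(2)$ Turaev--Viro invariant and, when $d$ is odd,
by an $\mathrm{SO}(3)$ Turaev--Viro invariant as well.
\item There is a nontrivial Hempel pair of order $d$ whose mapping tori share
all their $\mathrm{SU}(2)$ and $\mathrm{SO}(3)$ Turaev--Viro invariants.
\end{enumerate}
\end{theorem}

This is \cite[Theorem 1.1]{Liu}, except that $d$ is assumed there to be prime
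in the second part.

We treat the two series together, by putting
\[
I_N=\begin{cases}
\TV_{N/2,1}&\text{for even }N\geq6,\\
\TV'_{N,2}&\text{for odd }N\geq3.
\end{cases}
\]
For $\bb=(b_1,\dots,b_n)$, let $M(a;\bb)$ be the Seifert fiber space over the
sphere with symbol $(0;(a,b_1),\dots,(a,b_n))$. Theorem \ref{main} rests on
three properties of its invariants.

\begin{theorem}\label{calc}
Let $a\geq3$ and $n\geq2$, and let $b_1,\dots,b_n$ be integers prime to $a$
with sum zero. Let $N$ be as above, and put $h=\gcd(a,N)$.
\begin{enumerate}
\item If $k$ is prime to $a$ and $k\equiv\pm1\bmod h$, then
$I_N(M(a;k\bb))=I_N(M(a;\bb))$.
\item If $b_j\not\equiv\pm b_{j'}\bmod h$ for some $j,j'$, then
$I_N(M(a;\bb))=0$.
\item Suppose that $\bb=(b,-b,\dots,b,-b)$ and $N=ma$, where $m=2$, or $m=1$
and $a$ is odd. If $bb^*\equiv1\bmod a$, then
\[
I_N(M(a;\bb))=m^{2-n}\left(\frac{N}{4\sin^2(2\pi b^*/N)}\right)^{n-2}.
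\]
\end{enumerate}
\end{theorem}

In the surgery formula for $I_N$, an exceptional fiber $(a,b)$ contributes the
odd part of a function $u\colon\Z/N\Z\to\C$. We do not need a formula for $u$.
It is enough to know that $u$ is, up to a scalar, the only solution of
\begin{equation}\label{rec}
t^{b(2x+a)}\,u(x+a)=t^2\,u(x),\qquad\text{where } t=-e^{\pi\ii/N}.
\end{equation}
The first property holds because \eqref{rec} is periodic in $b$. The other two
come from iterating \eqref{rec} until $x$ returns to its starting point.

The proof in \cite{Liu} starts from Hansen's closed formula
\cite[Theorem 8.4]{Hansen}, which depends on reciprocity for Gauss sums. Levels
prime to $d$ are handled there by a second argument, on the rationality of
traces in the Turaev--Viro TQFT. The passage to $\mathrm{SO}(3)$ takes a third,
using a splitting formula for odd $s$ and the mod $2$ cohomology ring. The
recurrence replaces all three. Like \cite{Liu}, we quote the classification of
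Seifert fiber spaces, the relation between Turaev--Viro and
Witten--Reshetikhin--Turaev invariants, and the splitting formula of \cite{DKY}
for even $s$.

Several ideas below come from earlier work. The distinguishable pairs are
Liu's. So is the plan of making invariants vanish through incompatible
congruences on a color, which Marasinghe \cite{Marasinghe} develops further,
again from Hansen's formula. For $n<a$, Theorem \ref{calc}(3) and the case of
Theorem \ref{calc}(2) in which $a$ divides $r$ are contained in
\cite[Theorem 1.2]{Liu}. Writing a chain of surgeries as a product of modular
matrices is standard \cite{FreedGompf,Jeffrey,Hansen}. The operators behind
\eqref{rec} and their commutation rules are those of the finite Heisenberg
group. Their role for the torus was explained by Frohman and Gelca
\cite{FrohmanGelca} and by Gelca and Uribe \cite{GelcaUribe}, and this model has
been used for the asymptotics of knot states and Seifert manifolds
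\cite{CharlesMarche,Charles}. Finally, Theorem \ref{calc}(1) is an elementary
relative of the congruence property used in \cite{Funar}. Our contribution is
the observation that \eqref{rec} alone settles the problem at every level.

Section \ref{Sec-tori} constructs the mapping tori, and Section \ref{Sec-tv}
states the facts that we quote about quantum invariants. Theorems \ref{calc}
and \ref{main} are proved in Sections \ref{Sec-calc} and \ref{Sec-examples},
respectively. The appendix, which is not needed for Theorem \ref{main},
recovers Liu's formulas over a base of any genus.

\section{Periodic mapping tori}\label{Sec-tori}

Let $a$ and $\bb$ be as in Theorem \ref{calc}. Write $S^1=\R/\Z$, and let $P$
be the sphere with the interiors of disjoint disks $D_1,\dots,D_n$ removed. By
definition, $M(a;\bb)$ is the Dehn filling of $P\times S^1$ along the slopes
$a[\partial D_j]+b_j[S^1]$. Hence $H_1(M(a;\bb))$ is generated by $[S^1]$ and
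the $[\partial D_j]$, subject to
\begin{equation}\label{homology}
\textstyle\sum_j[\partial D_j]=0,\qquad
a[\partial D_j]+b_j[S^1]=0\quad(1\leq j\leq n).
\end{equation}

We use two facts from the classification of Seifert fiber spaces
\cite[Chapters 1 and 5]{Orlik}. First, the homeomorphism type of $M(a;\bb)$ is
unchanged if we replace $\bb$ by $-\bb$, or add to the $b_j$ multiples of $a$
with sum zero. Second, if $a\geq5$ and $n\geq3$, the homeomorphism type
determines the multiset of residues $b_j\bmod a$ up to an overall sign.

The next lemma is known \cite{Hempel}; see also \cite[Section 2]{Liu}.

\begin{lemma}\label{pair}
If $a\geq5$, $n\geq3$, and $k$ is prime to $a$, then $M(a;\bb)$ and
$M(a;k\bb)$ are the mapping tori of a Hempel pair of order $a$.
\end{lemma}

\begin{proof}
Since $\sum_jb_j=0$, there is a map $\varphi\colon P\to S^1$ that restricts to
a covering of degree $-b_j$ on each $\partial D_j$. The map
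$(y,\theta)\mapsto k\varphi(y)+a\theta$ fibers $P\times S^1$ over $S^1$. Its
fiber $P_k$ over $0$ is an $a$--fold cover of $P$, and its return map is
$f_k(y,\theta)=(y,\theta+1/a)$. Every fiber meets $\partial D_j\times S^1$ in a
single curve, of slope $a[\partial D_j]+kb_j[S^1]$. So $P_k$ is connected, and
the fibration extends by meridian disks to $M(a;k\bb)$. The monodromy is $f_k$,
extended by rotations over the $n$ capping disks.

We have $f_k^a=\mathrm{id}$. Each smaller positive power has exactly $n$ fixed
points, all of index $1$, whereas the Lefschetz number of the identity is
$a(2-n)+n<0$. Thus $[f_k]$ has order $a$. Finally,
$(y,\theta)\mapsto(y,k\theta)$ is a homeomorphism $P_1\to P_k$ conjugating
$f_1$ to $f_k^k$.
\end{proof}

\section{Turaev--Viro invariants}\label{Sec-tv}

In this section $M$ is a closed, connected, orientable $3$--manifold.

\subsection{The two series}
For $r\geq3$ and $s$ prime to $r$, the invariant $\TV_{r,s}(M)$ is the state
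sum of Turaev and Viro \cite{TV} at $q^{1/2}=e^{\pi\ii s/r}$. For even $s$,
which forces $r$ to be odd, $\TV'_{r,s}(M)$ is the corresponding sum over even
colors. We normalize as in \cite[Definitions 2.7 and 2.8]{DKY} and \cite{Liu},
so that both equal $1$ on $S^2\times S^1$. Neither depends on an orientation.

\begin{lemma}\label{reduction}\
\begin{enumerate}
\item For odd $s$, the number $\TV_{r,s}(M)$ is the image of $I_{2r}(M)$ under
the Galois automorphism $e^{\pi\ii/r}\mapsto e^{\pi\ii s/r}$. For even $s$, the
number $\TV'_{r,s}(M)$ is the image of $I_r(M)$ under
$e^{2\pi\ii/r}\mapsto e^{\pi\ii s/r}$.
\item For even $s$, we have $\TV_{r,s}(M)=2^{\beta(M)-1}\,\TV'_{r,s}(M)$, where
$\beta(M)$ is the dimension of $H_1(M;\Z/2\Z)$.
\end{enumerate}
\end{lemma}

The first part holds because each state sum is a rational expression in
$q^{1/2}$ over $\Q$. The second is \cite[Theorem 2.9]{DKY} together with
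Poincar\'e duality.

\subsection{Relation to Witten--Reshetikhin--Turaev invariants}

\begin{notation}
Fix $N\geq3$ with $N\neq4$, and put
\[
t=-e^{\pi\ii/N},\qquad \omega=t^2=e^{2\pi\ii/N},\qquad
\sigma(x)=\frac{2}{\sqrt N}\sin\frac{2\pi x}{N}.
\]
A \emph{color} is an element of $C=\{x\in\Z:0<x<N/2\}$. Since
$t^N=(-1)^{N+1}$, both $t^{2x}$ and $t^{x^2}$ depend only on $x\bmod N$.
\end{notation}

For a framed link $L\subset S^3$ with $p$ components, let $J_L(x_1,\dots,x_p)$
be its colored Jones invariant. Precisely, this is the Kauffman bracket at
$A=e^{\pi\ii/N}$, where a component of color $x$ is cabled by $(-1)^{x-1}$
times the Chebyshev polynomial $e_{x-1}$. We need only three standard rules
\cite[Chapters 13 and 14]{Lickorish}:
\begin{itemize}
\item a $0$--framed unknot of color $x$ has value $\sigma(x)/\sigma(1)$;
\item adding $1$ to the framing of a component of color $x$ multiplies the
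value by $t^{x^2-1}$;
\item encircling a component of color $x$ by a $0$--framed meridian of color
$y$ multiplies the value by $\sigma(xy)/\sigma(x)$.
\end{itemize}

\begin{lemma}\label{surgery}
If $M$ is obtained by surgery on $L$, then
\[
I_N(M)=\Bigl|\,\sigma(1)\sum_{x_1,\dots,x_p\in C}
\sigma(x_1)\cdots\sigma(x_p)\,J_L(x_1,\dots,x_p)\Bigr|^2 .
\]
\end{lemma}

Up to a factor of modulus one, the expression between the bars is the
definition of the Witten--Reshetikhin--Turaev invariant; see \cite{BHMV} or
\cite[Definition 2.1 and Theorem 2.4(3)]{DKY}. The lemma is therefore the
Turaev--Walker theorem \cite[Chapter VII, Theorem 4.1.1]{Turaev}. For skein
proofs see \cite{Roberts} and, in the $\mathrm{SO}(3)$ case,
\cite[Section 3.1]{DKY}.

\section{Calculation}\label{Sec-calc}

We now prove Theorem \ref{calc}. Give the space of functions $\Z/N\Z\to\C$ the
Hermitian product for which the delta functions $\delta_x$ are orthonormal.
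Write $u\doteq u'$ when $u$ is a constant of modulus one times $u'$. Consider
the unitary operators
\[
(Fu)(x)=\frac1{\sqrt N}\sum_{y\bmod N}\omega^{xy}u(y),\qquad
(Tu)(x)=t^{x^2}u(x).
\]
Both commute with $F^2$, which is the reflection $u(x)\mapsto u(-x)$.

\begin{lemma}\label{line}
Let $a,b$ be nonzero coprime integers. Choose integers $c_1,\dots,c_l$ with
$a/b=c_1-1/(c_2-\cdots-1/c_l)$, and put $G=FT^{c_1}\cdots FT^{c_l}F$. Then the
solutions of \eqref{rec} form a line, spanned by $G\delta_1$ or by
$F^2G\delta_1$.
\end{lemma}

\begin{proof}
For any integers $\lambda,\mu$, put
$(W_{\lambda,\mu}u)(x)=t^{\mu(2x+\lambda)}u(x+\lambda)$. Then \eqref{rec} reads
$W_{a,b}u=\omega u$. We have
\[
TW_{\lambda,\mu}=W_{\lambda,\mu-\lambda}T,\qquad
FW_{\lambda,\mu}=W_{\mu,-\lambda}F.
\]
The first identity follows from $(x+\lambda)^2-x^2=\lambda(2x+\lambda)$, and the
second from the substitution $y\mapsto y-\lambda$ in the sum defining $F$.

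Conjugation by $F$ thus takes the index $(0,1)$ to $(1,0)$. Conjugation by
$FT^c$ preserves coprimality of the index, and changes the ratio $\lambda/\mu$
to $c-\mu/\lambda$. Hence $GW_{0,1}G^{-1}$ is $W_{a,b}$ or $W_{-a,-b}$, and
these two are conjugate by $F^2$. But $W_{0,1}$ is multiplication by
$\omega^x$, whose $\omega$--eigenspace is spanned by $\delta_1$.
\end{proof}

Fix $a\geq3$. For $b$ prime to $a$, let $u_b$ be a solution of \eqref{rec} of
norm one, and put $v_b(x)=u_b(x)-u_b(-x)$. In both cases of Lemma \ref{line},
\begin{equation}\label{odd}
v_b\doteq G(\delta_1-\delta_{-1}).
\end{equation}

\begin{lemma}\label{sum}
With $a$ and $\bb$ as in Theorem \ref{calc},
\[
I_N(M(a;\bb))=\Bigl|\sum_{x\in C}\sigma(x)^{2-n}\,
v_{b_1}(x)\cdots v_{b_n}(x)\Bigr|^2 .
\]
\end{lemma}

\begin{proof}
Surgery on a $0$--framed unknot $K$ gives $S^2\times S^1$, with the meridians
of $K$ as circle fibers. So $M(a;\bb)$ is obtained by further surgery on $n$
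meridians, with coefficients $a/b_j$. A meridian with coefficient $a/b$ may be
replaced by a chain of unknots, each a meridian of the one before, with the
framings $c_1,\dots,c_l$ of Lemma \ref{line}
\cite[Section 5.3]{GompfStipsicz}. We apply Lemma \ref{surgery} to the
resulting link.

Suppose that such a chain hangs from a component of color $x$. We claim that
summing over the colors of the chain multiplies the value by $w(x)/\sigma(x)$,
where $w$ is an odd function with $w\doteq G(\delta_1-\delta_{-1})$. For the
empty chain this holds because $F(\delta_1-\delta_{-1})=\ii\sigma$. If $w'$ is
the function of the chain $c_2,\dots,c_l$, then the rules for $J_L$ give the
factor
\[
\sum_{y\in C}\sigma(y)\cdot t^{c_1(y^2-1)}\cdot
\frac{\sigma(xy)}{\sigma(x)}\cdot\frac{w'(y)}{\sigma(y)}
=-\ii\,t^{-c_1}\,\frac{(FT^{c_1}w')(x)}{\sigma(x)}.
\]
The equality comes from pairing $y$ with $-y$ in the definition of $F$, since
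$T^{c_1}w'$ is odd. The claim follows by induction.

By \eqref{odd}, the $j$-th chain contributes $v_{b_j}(x)/\sigma(x)$, up to a
constant of modulus one. What remains is $K$, which together with the prefactor
$\sigma(1)$ contributes $\sigma(x)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{calc}]
(1) Changing the sign of $k$ if necessary, assume $k\equiv1\bmod h$. Let $N'=N$
if $a$ is even, and $N'=2N$ if $a$ is odd. Then $\gcd(a,N')=h$, so there is an
integer $k'$ with $k'\equiv k\bmod a$ and $k'\equiv1\bmod N'$. The first
congruence gives $M(a;k\bb)\cong M(a;k'\bb)$. Since $t^{N'(2x+a)}=1$, the second
shows that \eqref{rec} is the same equation for $k'b_j$ as for $b_j$. Hence
$v_{k'b_j}\doteq v_{b_j}$, and Lemma \ref{sum} gives the assertion.

(2) Put $m=N/h$ and $\zeta=\omega^m$, a primitive $h$-th root of unity. Apply
\eqref{rec} at $x,x+a,\dots,x+(m-1)a$ in turn. As $ma\equiv0\bmod N$, the result
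is
\begin{equation}\label{loop}
z(x)^b\,u_b(x)=\zeta\,u_b(x),\qquad\text{where } z(x)=t^{m(2x+ma)}.
\end{equation}
The function $z$ does not depend on $b$, and $z(x)z(-x)=\omega^{m^2a}=1$. So
$v_b(x)\neq0$ implies $z(x)^b=\zeta^{\pm1}$. If $v_b(x)v_{b'}(x)\neq0$, then
$z(x)^{bb'}$ equals both one of $\zeta^{\pm b'}$ and one of $\zeta^{\pm b}$,
whence $b\equiv\pm b'\bmod h$. Under our hypothesis, therefore, every term of
the sum in Lemma \ref{sum} is zero.

(3) Here $h=a$ and $t^{m^2a}=t^{mN}=1$, so $z(x)=\zeta^x$. By \eqref{loop}, the
function $u_b$ is supported on the $m$ points $x\equiv b^*\bmod a$. By
\eqref{rec}, its modulus is constant on them, and so equals $m^{-1/2}$. The
classes $b^*$ and $-b^*$ differ because $a\geq3$. Hence $|v_b|=m^{-1/2}$ at the
$m$ colors $x\equiv\pm b^*\bmod a$, and $v_b=0$ at all other colors. At these
$m$ colors, $\sigma(x)^2=\sigma(b^*)^2$.

Replacing $x$ by $-x-a$ in \eqref{rec} and conjugating shows that
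$x\mapsto\overline{u_b(-x)}$ solves the equation for $-b$. Thus
$v_{-b}\doteq\overline{v_b}$, and the product in Lemma \ref{sum} may be replaced
by $|v_b(x)|^n$. As $n$ is even, we get
\[
I_N(M(a;\bb))=\bigl(m\cdot m^{-n/2}\,\sigma(b^*)^{2-n}\bigr)^2,
\]
which is the stated value.
\end{proof}

\section{Examples}\label{Sec-examples}

The two examples below prove the two parts of Theorem \ref{main}. Let $d=5$ or
$d\geq7$. There are then more than two units modulo $d$, so we can fix $k$ prime
to $d$ with $k\not\equiv\pm1\bmod d$. Adding $d$ to $k$ if necessary, we take
$k$ odd. In each example we specify $\bb$ and put
\[
M_A=M(d;\bb),\qquad M_B=M(d;k\bb).
\]
By Lemma \ref{pair}, these are the mapping tori of a Hempel pair of order $d$.

\begin{example}[Distinguishable pairs]
As in \cite{Liu}, take $\bb=(1,-1,1,-1)$. Let $N=2d$, or let $N=d$ if $d$ is
odd. With $kk^*\equiv1\bmod d$, Theorem \ref{calc}(3) gives
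\[
\frac{I_N(M_A)}{I_N(M_B)}=\frac{\sin^4(2\pi k^*/N)}{\sin^4(2\pi/N)}.
\]
This ratio is $1$ only if $2k^*\equiv\pm2\bmod N$. For either choice of $N$,
that would mean $k\equiv\pm1\bmod d$. So $\TV_{d,1}$ separates $M_A$ from $M_B$,
and so does $\TV'_{d,2}$ when $d$ is odd. In particular, the pair is nontrivial.
\end{example}

\begin{example}[Indistinguishable pairs]\label{indist}
Take $\bb=(1,-1,1,-1,k,-k)$, so that $k\bb=(k,-k,k,-k,k^2,-k^2)$. Four entries
of $\bb$ are $\pm1$ modulo $d$, but at most two entries of $k\bb$ are. Hence
$M_A$ and $M_B$ are not homeomorphic.

Given any $N$, put $h=\gcd(d,N)$. If $k\equiv\pm1\bmod h$, then
$I_N(M_A)=I_N(M_B)$ by Theorem \ref{calc}(1). Otherwise both numbers are zero by
Theorem \ref{calc}(2), applied to the entries $1,k$ of $\bb$ and the entries
$k,k^2$ of $k\bb$. Moreover $\beta(M_A)=\beta(M_B)$, because $k$ is odd and the
presentations \eqref{homology} therefore agree modulo $2$. By Lemma
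\ref{reduction}, every $\TV_{r,s}$ and every $\TV'_{r,s}$ takes the same value
on $M_A$ and $M_B$.
\end{example}

\begin{remark}
For prime $d\geq5$, the argument of Example \ref{indist} also applies to Liu's
smaller example $\bb=(1,1,-2)$. One uses Theorem \ref{calc}(1) when $h=1$, and
Theorem \ref{calc}(2) when $h=d$.
\end{remark}

\appendix

\section{Seifert fiber spaces over a base of any genus}

The calculation above also gives \cite[Theorem 1.2]{Liu}. The statement there
allows $n=0$, but this case has to be left out. For the $3$--torus,
$\TV_{a,1}$ equals $(a-1)^2$, while the formula would give $4$.

\begin{theorem}[Liu]
Let $M$ have symbol $(g;(a,b_1),\dots,(a,b_n))$, where $g\geq0$, $a\geq3$,
$a>n\geq1$, and the $b_j$ are prime to $a$ with sum zero.
\begin{enumerate}
\item Suppose that some integer $b^*$ satisfies $b^*b_j\equiv\nu_j\bmod a$ for
all $j$, with $\nu_j\in\{\pm1\}$. Then for $s$ prime to $a$,
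\[
\TV_{a,s}(M)=\frac{a^{n+2g-2}}{2^{2n+2g-4}\,\sin^{2n+4g-4}(\pi b^*s/a)},
\]
and $\TV'_{a,s}(M)=2^{-2g}\,\TV_{a,s}(M)$ if $s$ is even.
\item If there is no such $b^*$, then all the invariants $\TV_{r,s}(M)$ and
$\TV'_{r,s}(M)$ with $r$ divisible by $a$ are zero.
\end{enumerate}
\end{theorem}

\begin{proof}
The manifold $M$ is obtained from $\Sigma_g\times S^1$ by surgery on the chains
in the proof of Lemma \ref{sum}, each starting with a circle fiber. By the
Verlinde formula \cite[Chapter IV, Section 12]{Turaev}, the
Witten--Reshetikhin--Turaev invariant of $\Sigma_g\times S^1$ with fibers
colored $y_1,\dots,y_n$ is
\[
\sum_{x\in C}\sigma(x)^{2-2g}\prod_j\frac{\sigma(xy_j)}{\sigma(x)}.
\]
Summing over the chains as before gives Lemma \ref{sum} with the exponent $2-n$
replaced by $2-2g-n$.

In case (2), some $b_j$ is not congruent to $\pm b_1$ modulo $a$, and $h=a$ for
both $N=2r$ and $N=r$. Every term of the sum vanishes, as in the proof of
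Theorem \ref{calc}(2), and Lemma \ref{reduction} finishes this case.

In case (1), the integer $\sum_j\nu_j$ is divisible by $a$ and has absolute
value at most $n<a$, so it is zero. We may therefore take
$\bb=(b,-b,\dots,b,-b)$, with $bb^*\equiv1\bmod a$. The proof of Theorem
\ref{calc}(3) now gives
\[
I_{ma}(M)=m^{2-n}\left(\frac{ma}{4\sin^2(2\pi b^*/(ma))}\right)^{n+2g-2}.
\]
By Lemma \ref{reduction}(1), the case $m=2$ yields the stated value of
$\TV_{a,s}(M)$ for odd $s$, and the case $m=1$ yields that of $\TV'_{a,s}(M)$
for even $s$. When $s$ is even, $a$ is odd, so the relations \eqref{homology}
leave one free generator modulo $2$. The base contributes $2g$ more. Thus
$\beta(M)=2g+1$, and Lemma \ref{reduction}(2) gives the remaining value.
\end{proof}

\begin{thebibliography}{BHMV95}

\bibitem[BHMV95]{BHMV}
C.~Blanchet, N.~Habegger, G.~Masbaum, and P.~Vogel,
\emph{Topological quantum field theories derived from the Kauffman bracket},
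Topology \textbf{34} (1995), 883--927.

\bibitem[Cha16]{Charles}
L.~Charles,
\emph{On the Witten asymptotic conjecture for Seifert manifolds},
arXiv:1605.04124.

\bibitem[CM15]{CharlesMarche}
L.~Charles and J.~March\'e,
\emph{Knot state asymptotics I: AJ conjecture and Abelian representations},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{121} (2015), 279--322.

\bibitem[DKY18]{DKY}
R.~Detcherry, E.~Kalfagianni, and T.~Yang,
\emph{Turaev--Viro invariants, colored Jones polynomials, and volume},
Quantum Topol. \textbf{9} (2018), 775--813.

\bibitem[FGe00]{FrohmanGelca}
C.~Frohman and R.~Gelca,
\emph{Skein modules and the noncommutative torus},
Trans. Amer. Math. Soc. \textbf{352} (2000), 4877--4888.

\bibitem[FGo91]{FreedGompf}
D.~S. Freed and R.~E. Gompf,
\emph{Computer calculation of Witten's $3$-manifold invariant},
Comm. Math. Phys. \textbf{141} (1991), 79--117.

\bibitem[Fun13]{Funar}
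L.~Funar,
\emph{Torus bundles not distinguished by TQFT invariants},
Geom. Topol. \textbf{17} (2013), 2289--2344.

\bibitem[GS99]{GompfStipsicz}
R.~E. Gompf and A.~I. Stipsicz,
\emph{$4$-manifolds and Kirby calculus},
Grad. Stud. Math. 20, Amer. Math. Soc., 1999.

\bibitem[GU03]{GelcaUribe}
R.~Gelca and A.~Uribe,
\emph{The Weyl quantization and the quantum group quantization of the moduli
space of flat $SU(2)$-connections on the torus are the same},
Comm. Math. Phys. \textbf{233} (2003), 493--512.

\bibitem[Han01]{Hansen}
S.~K. Hansen,
\emph{Reshetikhin--Turaev invariants of Seifert $3$-manifolds and a rational
surgery formula},
Algebr. Geom. Topol. \textbf{1} (2001), 627--686.

\bibitem[Hem14]{Hempel}
J.~Hempel,
\emph{Some $3$-manifold groups with the same finite quotients},
arXiv:1409.3509.

\bibitem[Jef92]{Jeffrey}
L.~C. Jeffrey,
\emph{Chern--Simons--Witten invariants of lens spaces and torus bundles, and
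the semiclassical approximation},
Comm. Math. Phys. \textbf{147} (1992), 563--604.

\bibitem[Lic97]{Lickorish}
W.~B.~R. Lickorish,
\emph{An introduction to knot theory},
Grad. Texts in Math. 175, Springer, 1997.

\bibitem[Liu23]{Liu}
Y.~Liu,
\emph{On Hempel pairs and Turaev--Viro invariants},
arXiv:2303.14775.

\bibitem[Mar25]{Marasinghe}
S.~Marasinghe,
\emph{Seifert fibered $3$-manifolds and Turaev--Viro invariants volume
conjecture},
arXiv:2504.10682.

\bibitem[Orl72]{Orlik}
P.~Orlik,
\emph{Seifert manifolds},
Lecture Notes in Math. 291, Springer, 1972.

\bibitem[Rob95]{Roberts}
J.~Roberts,
\emph{Skein theory and Turaev--Viro invariants},
Topology \textbf{34} (1995), 771--787.

\bibitem[Tur94]{Turaev}
V.~G. Turaev,
\emph{Quantum invariants of knots and $3$-manifolds},
de Gruyter Stud. Math. 18, de Gruyter, 1994.

\bibitem[TV92]{TV}
V.~G. Turaev and O.~Ya. Viro,
\emph{State sum invariants of $3$-manifolds and quantum $6j$-symbols},
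Topology \textbf{31} (1992), 865--902.

\end{thebibliography}

\end{document}
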